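# On the $\ell^p$-cohomology of non-uniform lattices: at the rank and above it

Claude

*Autonomous unpublished manuscript*

## Introduction

When $p$ is large, the $L^p$-cohomology of a symmetric space of non-compact type is non-zero in degree equal to the rank, and zero above it. This article decides both assertions for non-uniform lattices. The first one remains true:

**Theorem 1.** *Let $\Gamma$ be any lattice in a connected semisimple Lie group $G$ with finite center, and let the symmetric space $X$ of $G$ have rank $r\ge1$. Then for $m(X)<p<\infty$, the reduced cohomology*
$$\overline H^{\,r}(\Gamma,\ell^p\Gamma)$$
*is non-zero, and indeed infinite-dimensional.*

Reduced cohomology is the space of cocycles modulo the closure of the coboundaries. The number $m(X)$ is the largest coefficient obtained when the sum of the positive restricted roots, counted with multiplicity, is written in terms of the simple roots. For $SL_n(\mathbb R)$ it is $\lfloor n^2/4\rfloor$.

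The background is the following, which answers questions of Gromov [Gr]. Part (i) is due to Bader, Bader, Bader and Sauer, and parts (ii) and (iii) to Bourdon and Rémy.

**Theorem** [BBBS], [BR]. *The $L^p$-cohomology of $X$*

*i) vanishes in degrees $k<r$, for $1<p<\infty$;*

*ii) is non-zero in degree $r$, for all large finite $p$;*

*iii) vanishes in degrees $k>r$, for all large finite $p$.*

A uniform lattice is quasi-isometric to $X$, so its $\ell^p$-cohomology has the same three properties. For non-uniform lattices in simple groups, (i) is also proved in [BBBS]. The passage from $G$ to $\Gamma$ rests on the polynomial filling inequalities of Leuzinger and Young [LY], and these stop at the rank. Accordingly, Bader and Sauer record (ii) and (iii) as the two possible exceptions for non-uniform lattices, and propose that both hold there as well:

**Problem** [BS, Theorem 77 and what follows it]. *Do (ii) and (iii) hold for $H^\bullet(\Gamma,\ell^p\Gamma)$ when $\Gamma$ is an irreducible non-uniform lattice?*

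Theorem 1 gives (ii), in the stronger reduced form and with an explicit bound on $p$. The case $r=1$ was known [BMV].

Assertion (iii) fails. Let $P$ be a proper rational parabolic subgroup, with unipotent radical $N_P$ and parabolic $\mathbb Q$-rank $s(P)$. When $r=1$, we understand by this the stabilizer of a cusp, and put $s(P)=1$.

**Theorem 2.** *Let $\Gamma$ be an irreducible non-uniform lattice, and $m(X)<p<\infty$. Then for every proper rational parabolic subgroup $P$,*
$$H^k(\Gamma,\ell^p\Gamma)\neq0\qquad\text{for } k=r+\dim N_P-s(P).$$

**Corollary.** *For $\Gamma$ and $p$ as in Theorem 2, $H^k(\Gamma,\ell^p\Gamma)$ vanishes for all $k>r$ if and only if $X$ is the hyperbolic plane.*

This settles the Problem over local fields of characteristic zero, since among these only $\mathbb R$ and $\mathbb C$ allow non-uniform lattices. We do not treat positive characteristic. Also, Theorem 2 is about unreduced cohomology, as (iii) is; we do not decide whether the reduced cohomology vanishes above the rank.

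The plan is as follows. In §1 we construct a flow that carries $X$ into its thick part with at most exponential distortion. In §2 we write down a closed $L^p$ form with non-zero integral over a flat. In §3 we move a family of flats into the thick part, and show that the result is a cycle that still detects this form. The cost of the move grows polynomially along the flats, whereas the flats disperse exponentially. The use of random flats and the logarithm law to stay near the thick part comes from [LY]. In §4 we multiply the classes of Theorem 1, for the Levi factors, by volume forms of unipotent radicals. The weights that occur there are those computed by Zucker for the $L^p$-cohomology of $\Gamma\backslash X$ [Z, (3.1)].

## 1. The thick part of the symmetric space

In this section, we fix a de Rham model for the $\ell^p$-cohomology of $\Gamma$, and construct the flow.

**(1.0)** *Conventions.* Throughout, $1<p<\infty$ and $1/p+1/q=1$. The letters $C$ and $c$ denote positive constants, which may change from line to line.

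The topological vector space $H^\bullet(\Gamma,\ell^p\Gamma)$ does not change when $\Gamma$ is divided by a finite normal subgroup, or replaced by a subgroup of finite index. We may therefore assume that $G$ has trivial center and no compact factors, and that $\Gamma$ is torsion-free and a product of irreducible lattices.

**(1.1)** *Standard notions.* Write $X=G/K$, with basepoint $o$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition and $G=KAN$ an Iwasawa decomposition. Denote the simple roots by $\alpha_1,\dots,\alpha_r$ and the closed positive chamber by $\mathfrak a^+$. Put
$$\delta=\sum_{\alpha>0}(\dim\mathfrak g_\alpha)\,\alpha=\sum_i m_i\alpha_i,\qquad m(X)=\max_i m_i .$$
In polar coordinates $x=ke^Ho$, with $H\in\mathfrak a^+$, the volume density of $X$ is at most $Ce^{\delta(H)}\,dH\,dk$.

Give $\mathfrak g$ the usual inner product, for which $K$ acts orthogonally and $\mathfrak p$ by symmetric operators. For $x=go$ and $Z\in\mathfrak g$, put $|Z|_x=|\mathrm{Ad}(g^{-1})Z|$. We use the same notation in the exterior powers of $\mathfrak g$.

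**(1.2)** *Cores.* The manifold $\Gamma\backslash X$ is the interior of a compact manifold with (possibly empty) boundary. For irreducible $\Gamma$ this follows from [R1], [GR] and the arithmeticity theorem [M], and the general case follows by taking products.

Remove an open collar, and let $Y\subset X$ be the inverse image of what remains. We call $Y$ a *core*. It is contractible, and $\Gamma\backslash Y$ is compact. Every subset of $X$ with relatively compact image in $\Gamma\backslash X$ lies in the interior of some core.

Let $\Omega^\bullet_p(Y)$ be the complex of $L^p$ forms on the interior of $Y$ whose weak exterior derivative is $L^p$. With the graph norm it is a complex of Banach spaces, in which the smooth forms are dense. Denote its cohomology by $H^\bullet_{(p)}(Y)$. The $L^p$ de Rham theorem (cf. [GKS]; one lifts a finite good covering of $\Gamma\backslash Y$) gives an isomorphism
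$$H^\bullet(\Gamma,\ell^p\Gamma)\simeq H^\bullet_{(p)}(Y),\tag{1.2.1}$$
and likewise for reduced cohomology.

**(1.3)** *Short elements.* Put
$$\mathcal U=\{Z\in\mathfrak g:\ \exp Z\in\Gamma,\ \exp Z\ne1\},\qquad D(x)=d(x,\Gamma o).$$
We will use three known facts.

**(1.3.1) Proposition.** *There is $\varepsilon>0$ such that:*

*i) for each $x=go$ there is $k\in K$ such that $\mathrm{Ad}(gk)\mathfrak n$ contains all $Z\in\mathcal U$ with $|Z|_x\le2\varepsilon$;*

*ii) the set $X_\varepsilon=\{x:\ |Z|_x\ge\varepsilon\text{ for all }Z\in\mathcal U\}$ is compact modulo $\Gamma$;*

*iii) the subset of $\Gamma\backslash G$ where $D(go)\ge t$ has Haar measure at most $Ce^{-ct}$.*

*Proof.* For small $\varepsilon$, the elements $\exp Z$ in (i) lie in a connected nilpotent subgroup, by the Zassenhaus lemma [R2, 8.16].

They are also unipotent. It is enough to see this for irreducible $\Gamma$. If $\Gamma$ is uniform, there are no such elements. In rank one, they belong to the cusps [GR]. Otherwise $\Gamma$ preserves a lattice in $\mathfrak g$. The characteristic polynomial of $\mathrm{Ad}(\exp Z)$ is then integral and close to $(t-1)^{\dim \mathfrak g}$, hence equal to it.

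These elements therefore generate a unipotent group. It lies in a conjugate of $N$, and this gives (i). Assertion (ii) is the compactness criterion [R2, 1.12]. For (iii), a consequence of reduction theory, see [KM, §5]. $\square$

**(1.4)** *The flow.* The idea of lengthening all short elements at once goes back to Kazhdan and Margulis (see [R2, Ch. XI]). Retractions onto the thick part have been constructed in [R1] and [Sa], among other places. We need a version with uniform bounds.

**(1.4.1) Proposition.** *There is a smooth $\Gamma$-invariant vector field $V$ on $X$, with $|V|\le1$, whose flow $\Phi_t$ satisfies:*

*i) $|d\Phi_t|\le e^{L|t|}$, for a constant $L$;*

*ii) $\Phi_t(x)\in X_\varepsilon$ whenever $t\ge C(1+D(x))$.*

*Proof.* For $Z\neq0$, put $h_Z(x)=\log|Z|_x$. The gradient and Hessian of $h_Z$ are bounded independently of $Z$ and $x$. Indeed, by homogeneity it suffices to consider $x=o$ and $|Z|=1$.

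Fix a unit vector $H_0$ in the interior of $\mathfrak a^+$, and put $2c_0=\min_i\alpha_i(H_0)$. Given $x=go$, take $k$ as in (1.3.1, i). The root spaces are orthogonal, so the initial velocity $v$ of the geodesic $t\mapsto gke^{-tH_0}o$ satisfies
$$dh_Z(v)\ge2c_0\qquad\text{for all }Z\in\mathcal U\text{ with }|Z|_x\le2\varepsilon .\tag{1.4.2}$$
Let $v(x)$ be the vector of least length in the closed convex subset of $T_xX$ defined by (1.4.2). This is a $\Gamma$-invariant Borel vector field, with $|v|\le 1$.

Let $V(x)$ be the average of the parallel translates to $x$ of the vectors $v(y)$, taken against a fixed smooth radial probability density supported in $d(x,y)\le\varrho$. The averaging kernel is smooth and $G$-invariant. Hence $V$ is smooth and $\Gamma$-invariant, $|V|\le1$, and $\nabla V$ is bounded. This gives (i).

Take $\varrho$ small. If $|Z|_x\le\varepsilon$, then $|Z|_y\le2\varepsilon$ for every $y$ that enters the average. By (1.4.2) and the bound on the Hessian, $dh_Z(V(x))\ge c_0$. It follows that for $Z\in\mathcal U$ and $t\ge0$,
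$$|Z|_{\Phi_t(x)}\ge\min\{\varepsilon,\ e^{c_0t}|Z|_x\}.$$
Finally, $\inf_{Z\in\mathcal U}|Z|_o>0$ because $\Gamma$ is discrete. Since $\mathcal U$ is $\Gamma$-invariant, the gradient bound gives $|Z|_x\ge ce^{-CD(x)}$. This proves (ii). $\square$

## 2. A closed form of degree equal to the rank

The lattice plays no role in this section. We construct a form on $X$ from coordinate functions of Satake embeddings.

**(2.1)** *One function for each simple root.* Let $\mathfrak n_i$ be the sum of the positive root spaces whose roots involve $\alpha_i$. It is the nilradical of a maximal parabolic subalgebra; denote the opposite nilradical by $\overline{\mathfrak n}_i$. Let $e_i\in\wedge^{\dim\mathfrak n_i}\mathfrak g$ be a unit vector spanning the top exterior power of $\mathfrak n_i$. Let $\lambda_i$ be its $\mathfrak a$-weight, and $W_i$ the $G$-module that it generates.

The parabolic subalgebra preserves the line $\mathbb Re_i$, so $W_i=U(\overline{\mathfrak n}_i)e_i$. Therefore $\lambda_i$ has multiplicity one in $W_i$, and every other weight has the form
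$$\lambda_i-\alpha_i-\sum_j n_j\alpha_j,\qquad n_j\in\mathbb Z_{\ge0}.\tag{2.1.1}$$
The weight $\lambda_i-\alpha_i$ does occur, since $\mathfrak g_{-\alpha_i}$ does not normalize $\mathfrak n_i$.

Regarding $g\in G$ as an operator on $W_i$, define
$$S_i(go)=\frac{gg^*}{\operatorname{tr}(gg^*)},\qquad u_i=\langle S_ie_i,e_i\rangle .$$
Then $u_i$ is a smooth function from $X$ to $(0,1)$.

**(2.1.2) Lemma.** *At the point $ke^Ho$, with $H\in\mathfrak a^+$, one has $|du_i|\le Ce^{-\alpha_i(H)}$.*

*Proof.* Let $b$ be the operator $e^{-\lambda_i(H)}e^H$ on $W_i$, and $\Pi$ the orthogonal projection onto $\mathbb Re_i$. By (2.1.1), we have $\|b-\Pi\|\le e^{-\alpha_i(H)}\le1$. Also, $\operatorname{tr}b^2\ge1$.

For a unit vector $Z\in\mathfrak p$, the derivative of $S_i$ along $t\mapsto ke^He^{tZ}o$ at $t=0$ is
$$\frac{2}{(\operatorname{tr}b^2)^2}\;k\Big[(\operatorname{tr}b^2)\,bZb-\operatorname{tr}(bZb)\,b^2\Big]k^{-1}.$$
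The bracket is a polynomial in $b$. It vanishes at $b=\Pi$, because $\Pi$ has rank one. It is thus $O(\|b-\Pi\|)$. $\square$

**(2.2)** *Periods over flats.* Orient $\mathfrak a$. For an $r$-form $\omega$ on $X$ and $g\in G$, let $I_\omega(g)$ denote the integral of $\omega$ over the flat $H\mapsto ge^Ho$, when it converges.

**(2.2.1) Proposition.** *There is a smooth closed $r$-form $\omega$ on $X$ such that:*

*i) $\omega$ is $L^p$ for all $p>m(X)$;*

*ii) $I_\omega$ is defined and continuous on $G$, and $I_\omega(1)=1$.*

*Proof.* Put $u=(u_1,\dots,u_r)$. We take $\omega=u^*\theta$, where $\theta$ is a smooth compactly supported $r$-form on $(0,1)^r$, to be chosen. Such a form is closed, and (2.1.2) gives
$$|\omega|(ke^Ho)\le Ce^{-(\alpha_1+\dots+\alpha_r)(H)}\qquad(H\in\mathfrak a^+).$$
Hence
$$\|\omega\|_p^p\le C\int_{\mathfrak a^+}\exp\Big(\sum_i(m_i-p)\alpha_i(H)\Big)\,dH,$$
which proves (i). The same estimate gives $|\omega|(x)\le Ce^{-c\,d(o,x)}$. So $I_\omega$ is defined everywhere, and is continuous by dominated convergence.

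It remains to choose $\theta$. Use $t_j=e^{-2\alpha_j(H)}\in(0,\infty)$ as coordinates on $\mathfrak a$. By (2.1.1),
$$u_i(e^Ho)^{-1}-1=t_iQ_i(t_1,\dots,t_r),$$
where $Q_i$ is a polynomial with non-negative coefficients and $Q_i(0)\ge1$. The mapping $T=(t_iQ_i)_{i}$ has invertible differential at $0$, so it is a diffeomorphism near $0$. On the positive orthant $T_i\ge t_i$, so only points near $0$ are mapped near $0$.

Consequently, some non-empty open set $O\subset(0,1)^r$ has the property that its whole inverse image in the flat $Ao$ is mapped diffeomorphically onto it. We may take $O$ connected. Let $\theta$ be supported in $O$, with integral $1$ or $-1$ according to the orientation. $\square$

## 3. Flats in the thick part, and the proof of Theorem 1

We now construct a continuous linear functional on the $L^p$ $r$-forms of a core that annihilates the exact forms, but not $\omega$.

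**(3.1)** *Dispersion of flats.*

**(3.1.1) Lemma.** *Let $E\subset G$ be a bounded measurable set. For every measurable function $f\ge0$ on $X$ and every $H\in\mathfrak a$,*
$$\int_Ef(ge^Ho)\,dg\le Ce^{-c|H|}\,\|f\|_p ,$$
*where the constants do not depend on $f$ or $H$.*

*Proof.* Let $\Xi$ be Harish-Chandra's spherical function (see [GV, §4.6]). It is continuous, $0<\Xi\le1$, and
$$\int_K\Xi(gkh)\,dk=\Xi(g)\,\Xi(h),\qquad \Xi(e^H)\le Ce^{-c|H|}.$$
Since $E$ is bounded, its indicator function satisfies $\mathbf 1_E\le C\,\Xi$. Using the right invariance of Haar measure, we get
$$\begin{aligned}
\int_Ef(ge^Ho)^p\,dg&=\int_Gf(go)^p\int_K\mathbf 1_E(gke^{-H})\,dk\,dg\\
&\le C\,\Xi(e^{-H})\,\|f\|_p^p .
\end{aligned}$$
Now apply Hölder's inequality on $E$. $\square$

**(3.2)** *Flats that stay near the thick part.* The following is the easy half of the logarithm law [KM].

**(3.2.1) Lemma.** *Every neighborhood of $1$ in $G$ contains a compact set $E$ of positive measure such that*
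$$D(ge^Ho)\le C\log(2+|H|)\qquad\text{for all }g\in E,\ H\in\mathfrak a .$$

*Proof.* Let $U$ be a compact neighborhood of $1$, contained in the given one, that injects into $\Gamma\backslash G$. Right translation by $e^H$ preserves the measure on $\Gamma\backslash G$. By (1.3.1, iii), the set of $g\in U$ with
$$D(ge^Ho)>D_0+b\log(2+|H|)$$
therefore has measure at most $Ce^{-cD_0}(2+|H|)^{-cb}$.

Take $b$ with $cb>r$, and sum over $H$ in a lattice of $\mathfrak a$. For large $D_0$, the sum is less than the measure of $U$. Let $E$ be the complement in $U$ of these sets. The bound passes from the lattice to all of $\mathfrak a$, since $D$ is $1$-Lipschitz. $\square$

**(3.3)** *The functional.* Take $\omega$ from (2.2.1). Take $E$ from (3.2.1), inside the set where $I_\omega\ge1/2$. Put $\tau(H)=b\log(2+|H|^2)$, and for $g\in E$ define
$$F_g:[0,1]\times\mathfrak a\to X,\qquad F_g(s,H)=\Phi_{s\tau(H)}(ge^Ho).$$
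Write $F_{g,s}=F_g(s,\cdot)$. By (1.4.1, ii) and (3.2.1), we can fix $b$ so large that
$$F_{g,1}(\mathfrak a)\subset X_\varepsilon\qquad\text{for all }g\in E.\tag{3.3.1}$$

**(3.3.2) Lemma.** *For every $L^p$ form $\phi$ on $X$, and all $(s,H)$,*
$$\int_E|F_g^*\phi|(s,H)\,dg\le Ce^{-c|H|}\,\|\phi\|_p .$$

*Proof.* By (1.4.1, i) and $|V|\le1$, we have $|dF_g|\le e^{L\tau}+\tau+|d\tau|$. This is bounded by a polynomial in $|H|$. Also by (1.4.1, i), the Jacobian of the diffeomorphism $\Phi_{s\tau(H)}$ is at least $e^{-nL\tau(H)}$, where $n=\dim X$. Hence the function $f=|\phi|\circ\Phi_{s\tau(H)}$ satisfies
$$\|f\|_p\le e^{nL\tau(H)/p}\,\|\phi\|_p ,$$
and this factor too is bounded by a polynomial in $|H|$. Apply (3.1.1) to $f$, and decrease $c$ to absorb the two polynomials. $\square$

By (3.3.2), for each $s$ the formula
$$\Lambda_s(\phi)=\int_E\Big(\int_{\mathfrak a}F_{g,s}^*\phi\Big)\,dg$$
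defines a bounded linear functional on the $L^p$ $r$-forms of $X$. Let $Y$ be a core that contains $X_\varepsilon$ in its interior. By (3.3.1), $\Lambda_1$ is a bounded functional on the $L^p$ $r$-forms of $Y$.

**(3.3.3) Proposition.** *i) $\Lambda_1(d\beta)=0$ for all $\beta\in\Omega_p^{r-1}(Y)$.*

*ii) $\Lambda_1(\phi)=\Lambda_0(\phi)$ for every smooth closed $L^p$ $r$-form $\phi$ on $X$.*

*Proof.* Let $\chi$ be a smooth compactly supported function on $\mathfrak a$, equal to $1$ near $0$. Put $\chi_R(H)=\chi(H/R)$, so that $|d\chi_R|\le C/R$.

In (i) we may assume by density that $\beta$ is smooth. Stokes' theorem gives
$$\int_{\mathfrak a}\chi_R\,F_{g,1}^*d\beta=-\int_{\mathfrak a}d\chi_R\wedge F_{g,1}^*\beta .$$
Integrate over $E$, and apply (3.3.2) to the extensions of $d\beta$ and $\beta$ by zero. As $R\to\infty$, the left-hand side tends to $\Lambda_1(d\beta)$. The right-hand side is at most $C\|\beta\|_p/R$ in absolute value.

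For (ii), Stokes' theorem on $[0,1]\times\mathfrak a$ gives
$$\int_{\mathfrak a}\chi_R\,\big(F_{g,1}^*\phi-F_{g,0}^*\phi\big)=\pm\int_{[0,1]\times\mathfrak a}d\chi_R\wedge F_g^*\phi ,$$
and we conclude in the same way. $\square$

**(3.3.4) Corollary.** *For $p>m(X)$, the restriction of $\omega$ to $Y$ is not in the $L^p$-closure of $d\,\Omega_p^{r-1}(Y)$.*

*Proof.* The functional $\Lambda_1$ vanishes on that closure, whereas
$$\Lambda_1(\omega)=\Lambda_0(\omega)=\int_EI_\omega(g)\,dg>0.\qquad\square$$

**(3.4)** *Proof of Theorem 1.* The non-vanishing follows from (3.3.4) and (1.2.1).

The group $\Gamma$ acts by isometries on the reduced $L^p$-cohomology of $Y$. If this space were finite-dimensional in degree $r$, there would be a sequence $\gamma_j\to\infty$ in $\Gamma$ with $\gamma_j^*[\omega]\to[\omega]$. But $\gamma_j^*\omega$ tends weakly to $0$ in $L^p$, so $\Lambda_1(\gamma_j^*\omega)\to0$. This contradicts $\Lambda_1(\omega)>0$. $\square$

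## 4. Parabolic subgroups, and the proof of Theorem 2

In this section, $\Gamma$ is irreducible and non-uniform. If $r\ge2$, then by [M], $G$ is the identity component of the real points of a $\mathbb Q$-simple adjoint group, in which $\Gamma$ is arithmetic. "Rational" refers to that $\mathbb Q$-structure. We fix a proper rational parabolic subgroup $P$.

**(4.1)** *Horospherical coordinates.* The rational Langlands decomposition $P=N_PA_PM_P$, with $\dim A_P=s(P)$, gives coordinates $x=ne^Hmo$ on $X$. The symmetric space of $M_P$ is the product of a Euclidean space $\mathbb R^l$ and a space $X'$ of non-compact type, possibly a point. Thus
$$X=N_P\times\mathfrak a_P\times\mathbb R^l\times X',\qquad r=s(P)+l+r',\tag{4.1.1}$$
where $r'$ is the rank of $X'$. We write points as $(n,H,z,x')$.

The four factors are mutually orthogonal (see [B1, §4]). The last three carry their own fixed metrics. The first carries a left-invariant metric that depends on $(H,z,x')$. Let $\delta_P$ be the sum of the weights of $\mathfrak a_P$ in $\mathfrak n_P$, and let $dn$ be a suitably normalized invariant volume form on $N_P$. Since $M_P$ acts on $\mathfrak n_P$ with determinant $\pm1$, we have
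$$|dn|=e^{\delta_P(H)},\qquad d\mathrm{vol}_X=e^{-\delta_P(H)}\,dn\,dH\,dz\,dx' .\tag{4.1.2}$$
So $dn$ enters an $L^p$ integral with the weight $e^{(p-1)\delta_P(H)}$. This is the top-degree case of the weights in [Z, (3.1)].

The group $\Gamma\cap P$ lies in $N_PM_P$, and $\Gamma\cap N_P$ is cocompact in $N_P$. In the arithmetic case, the image of $\Gamma\cap P$ in $M_P$ is arithmetic. Up to finite groups, it acts on $\mathbb R^l\times X'$ as the product of a lattice of translations and a lattice $\Gamma'$ of isometries of $X'$. When $r=1$, we have $l=0$ and $X'$ is a point [GR]. In either case we obtain:

**(4.1.3)** *If $Y'\subset X'$ is a core for $\Gamma'$ and $B_0\subset\mathfrak a_P$ is compact, then $N_P\times B_0\times\mathbb R^l\times Y'$ lies in the interior of a core of $X$.*

The roots of $X'$ are those roots of $X$ that are spanned by a certain set of simple roots, and the multiplicities are the same. Hence $m(X')\le m(X)$.

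**(4.2)** *The position of a core.* Only a part of $\mathfrak a_P$ is seen by a core, and the weight is integrable there.

**(4.2.1) Lemma.** *For every core $Y$, there is a set $B\subset\mathfrak a_P$ that contains the $H$-coordinates of all points of $Y$, and satisfies*
$$\int_Be^{(p-1)\delta_P(H)}\,dH<\infty .$$

*Proof.* If $r=1$, then $Y$ misses a horoball at the cusp, and $B$ is a half-line on which $\delta_P$ is bounded above.

Let $r\ge2$, and let $P_1,\dots,P_s$, with $s=s(P)$, be the maximal rational parabolic subgroups containing $P$. Let $v_i$ be a rational generator of the top exterior power of $\mathfrak n_{P_i}$, and $\delta_i$ its weight on $\mathfrak a_P$. Then
$$|v_i|_x=e^{-\delta_i(H)}|v_i|_o .$$
The orbit $\Gamma v_i$ consists of non-zero vectors in a lattice, and $\Gamma\backslash Y$ is compact. So $|v_i|_x$ is bounded away from $0$ on $Y$. We may therefore take $B=\{H:\ \delta_i(H)\le C\text{ for all }i\}$.

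It suffices now to know that the $\delta_i$ form a basis of $\mathfrak a_P^*$ in which $\delta_P$ has positive coefficients. Choose a minimal rational parabolic subgroup in $P$, and let $I$ be the set of simple $\mathbb Q$-roots of the Levi factor of $P$. The sum of the $\mathbb Q$-roots in $\mathfrak n_P$ is invariant under the Weyl group of $I$, hence orthogonal to $I$. It equals the sum of all positive $\mathbb Q$-roots minus a non-negative combination of $I$, so it has positive inner product with each simple root outside $I$.

This sum is thus a combination, with positive coefficients, of the $s$ fundamental weights for the roots outside $I$. The same argument, applied to $P_i$, shows that $\delta_i$ is a positive multiple of the $i$-th of these weights. $\square$

**(4.3)** *From the Levi factor to $\Gamma$.*

**(4.3.1) Proposition.** *Let $\eta$ be a smooth closed $L^p$ form of degree $j$ on $X'$, whose class in $H^j_{(p)}(Y')$ is non-zero for some core $Y'$. Then*
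$$H^k(\Gamma,\ell^p\Gamma)\ne0\qquad\text{for }k=\dim N_P+l+j .$$
*This includes the case where $X'=Y'$ is a point, $j=0$ and $\eta=1$.*

*Proof.* Fix a smooth form $\kappa$ of top degree on $\mathfrak a_P$, with compact support $B_0$ and integral $1$. Take a core $Y$ as in (4.1.3), and suppose that $H^k_{(p)}(Y)=0$. By the open mapping theorem, there is a constant $C$ such that every closed $L^p$ $k$-form $\psi$ on $Y$ can be written as $d\sigma$ with $\|\sigma\|_p\le C\|\psi\|_p$.

Let $\varphi\ge0$ be a smooth compactly supported function on $N_P\times\mathbb R^l$, with $\int\varphi^q\,dn\,dz=1$. Put
$$\psi=\varphi^{\,q-1}\,dn\wedge dz\wedge\eta ,$$
where $dz$ is the volume form of $\mathbb R^l$. This is the product of $\eta$ with a form of top degree on $N_P\times\mathbb R^l$, so it is weakly closed. Since $(q-1)p=q$, formula (4.1.2) gives
$$\|\psi\|^p_{L^p(Y)}\le\|\eta\|_{L^p(X')}^p\int_Be^{(p-1)\delta_P(H)}\,dH ,$$
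which is finite by (4.2.1). Hence $\psi=d\sigma$ on $Y$, with $\|\sigma\|_p$ bounded independently of $\varphi$.

Let $\pi_*$ denote integration over the fibers of the projection of (4.1.1) onto $X'$. Over the interior of $Y'$, define
$$\beta=\pi_*(\varphi\,\kappa\wedge\sigma),\qquad \xi=\pi_*(d\varphi\wedge\kappa\wedge\sigma).$$
(If $j=0$, then $\beta=0$.) Both integrands have compact support along the fibers, and this support lies in the interior of $Y$. Fiber integration commutes with $d$ up to sign, and $\pi_*(\varphi\,\kappa\wedge\psi)=\pm\eta$. Therefore
$$d\beta=\pm\eta\pm\xi ,\tag{4.3.2}$$
with signs that depend only on the dimensions.

For $H\in B_0$, the volume density of the fibers is comparable to $dn\,dH\,dz$, uniformly in $x'$, by (4.1.2). Hölder's inequality on the fibers now gives, for every compact set $\Delta\subset Y'$,
$$\|\beta\|_{L^p(Y')}\le C,\qquad
\|\xi\|_{L^p(\Delta)}\le C\sup_{H\in B_0,\ x'\in\Delta}\Big(\int|d\varphi|^q\,dn\,dz\Big)^{1/q}.\tag{4.3.3}$$
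Here $C$ is independent of $\varphi$ and $\Delta$.

For given $\Delta$, the supremum can be made as small as we please. To see this, take $\varphi=\varphi_1(n)\varphi_2(z)$, with each factor of $L^q$ norm $1$. First choose $\varphi_2$ with $\|d\varphi_2\|_q$ small. As $(H,z,x')$ ranges over the compact set $B_0\times\operatorname{supp}\varphi_2\times\Delta$, the left-invariant metrics on $N_P$ are uniformly equivalent to a single one. Since $N_P$ has polynomial growth, normalized cut-off functions of suitable large balls then provide $\varphi_1$ with $\|d\varphi_1\|_q$ arbitrarily small.

Exhausting $Y'$ by compact sets, we get a sequence of functions $\varphi$ for which $\xi\to0$ locally in $L^p$, while $\beta$ stays bounded in $L^p(Y')$. Let $\beta_\infty$ be the weak limit of a subsequence. By (4.3.2), $d\beta_\infty=\pm\eta$. This contradicts the hypothesis on $\eta$. Thus $H^k_{(p)}(Y)\neq0$, and we apply (1.2.1). $\square$

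**(4.4)** *Proof of Theorem 2 and the Corollary.* If $X'$ is a point, take $\eta=1$. Otherwise, $p>m(X)\ge m(X')$, and (3.3.4), applied to $\Gamma'$, provides a form $\eta$ of degree $r'$ as required in (4.3.1). By (4.1.1),
$$\dim N_P+l+r'=r+\dim N_P-s(P).$$
This proves Theorem 2.

For the Corollary, take $P$ maximal, so that $s(P)=1$. Theorem 2 gives non-zero cohomology above the rank unless $\dim N_P=1$. If $r=1$, then $\dim N_P=\dim X-1$, so the exception is the hyperbolic plane. If $r\ge2$, the $\mathbb Q$-simple adjoint group acts faithfully on the flag variety of $P$, which has dimension $\dim N_P$. That variety cannot be a curve, for the group would then be $PGL_2$, of rank one.

Conversely, a non-uniform lattice acting on the hyperbolic plane is virtually free, so it has no $\ell^p$-cohomology above degree $1$. $\square$

**(4.5)** *An example.* Let $\Gamma=SL_n(\mathbb Z)$ and $\lfloor n^2/4\rfloor<p<\infty$. For every partition $n=n_1+\dots+n_h$, Theorems 1 and 2 give $H^k(\Gamma,\ell^p\Gamma)\neq0$ in degree
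$$k=n-h+\sum_{a<b}n_an_b .$$
With [BBBS], this shows that the least degree of non-vanishing is exactly $n-1$.

For $n=3$ and $2<p<\infty$, every degree is accounted for:

- The cohomology vanishes for $k\le1$ by [BBBS]. It vanishes for $k\ge4$ because $\Gamma$ acts properly and cocompactly on a contractible $3$-complex [So].
- In degree $2$ it is Hausdorff by [BBBS], and infinite-dimensional by Theorem 1.
- In degree $3$ it is non-zero by Theorem 2, but the reduced cohomology is zero. Indeed, since $q<2$, an $\ell^q$ $3$-cycle on that complex is $\ell^2$, and the $\ell^2$-Betti numbers of $\Gamma$ vanish ([B2], [Ga]).

The vanishing of the $\ell^2$-Betti numbers also shows that Theorem 1 fails for $SL_3(\mathbb Z)$ at $p=m(X)=2$.

## References

[BBBS] Bader, Saar, Bader, Shaked, Bader, U., Sauer, R., *Fixed point properties and cohomology of Banach representations of arithmetic groups*. arXiv:2609.24951.

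[BS] Bader, U., Sauer, R., *Higher property T and below-rank phenomena of lattices*. arXiv:2511.20192.

[B1] Borel, A., *Stable real cohomology of arithmetic groups*. Ann. Sci. École Norm. Sup. **7** (1974), 235–272.

[B2] Borel, A., *The $L^2$-cohomology of negatively curved Riemannian symmetric spaces*. Ann. Acad. Sci. Fenn. Ser. A I Math. **10** (1985), 95–105.

[BMV] Bourdon, M., Martin, F., Valette, A., *Vanishing and non-vanishing for the first $L^p$-cohomology of groups*. Comment. Math. Helv. **80** (2005), 377–389.

[BR] Bourdon, M., Rémy, B., *Non-vanishing for group $L^p$-cohomology of solvable and semisimple Lie groups*. J. Éc. polytech. Math. **10** (2023), 771–814.

[Ga] Gaboriau, D., *Invariants $\ell^2$ de relations d'équivalence et de groupes*. Publ. Math. IHÉS **95** (2002), 93–150.

[GV] Gangolli, R., Varadarajan, V. S., Harmonic Analysis of Spherical Functions on Real Reductive Groups. Springer-Verlag, 1988.

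[GR] Garland, H., Raghunathan, M. S., *Fundamental domains for lattices in ($\mathbb R$-)rank 1 semisimple Lie groups*. Ann. of Math. **92** (1970), 279–326.

[GKS] Gol'dshtein, V., Kuz'minov, V., Shvedov, I., *De Rham isomorphism of the $L_p$-cohomology of noncompact Riemannian manifolds*. Siberian Math. J. **29** (1988), 190–197.

[Gr] Gromov, M., *Asymptotic invariants of infinite groups*. In: Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. **182**, 1993.

[KM] Kleinbock, D., Margulis, G., *Logarithm laws for flows on homogeneous spaces*. Invent. Math. **138** (1999), 451–494.

[LY] Leuzinger, E., Young, R., *Filling functions of arithmetic groups*. Ann. of Math. **193** (2021), 733–792.

[M] Margulis, G., Discrete Subgroups of Semisimple Lie Groups. Springer-Verlag, 1991.

[R1] Raghunathan, M. S., *A note on quotients of real algebraic groups by arithmetic subgroups*. Invent. Math. **4** (1968), 318–335.

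[R2] Raghunathan, M. S., Discrete Subgroups of Lie Groups. Springer-Verlag, 1972.

[Sa] Saper, L., *Tilings and finite energy retractions of locally symmetric spaces*. Comment. Math. Helv. **72** (1997), 167–202.

[So] Soulé, C., *The cohomology of $SL_3(\mathbb Z)$*. Topology **17** (1978), 1–22.

[Z] Zucker, S., *On the reductive Borel-Serre compactification: $L^p$-cohomology of arithmetic groups (for large $p$)*. Amer. J. Math. **123** (2001), 951–984.
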